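\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Rh}{{\mathcal R}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\colim}{\mathrm{colim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Hankel minors and the ring structure of Hazewinkel's ind-scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A power series over a field is rational precisely if its Hankel matrix has finite rank. Over an arbitrary commutative unital ring $A$ these two conditions may define different subsets of the big Witt ring $W(A) = 1 + TA[[T]]$. The first gives the ring $W_{\rat}(A)$, known from the $K$-theory of endomorphisms \cite{A}. The second gives the $A$-valued points of an ind-scheme $W_J = \colim_n W_J^{\le n}$ which goes back to Hazewinkel \cite{H}. Here $W_J^{\le n}$ is defined by the vanishing of the Hankel minors of size $n+1$. Deninger proved in \cite[\S\,2]{D} that $W_J$ is an ind-ring subscheme of $W$ which is stable under Frobenius and Verschiebung. In this note we give a short elementary proof of his theorem, including bounds for the effect of each operation on the rank (Theorem \ref{main}).

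For rational functions over a field such bounds amount to counting zeroes and poles. The difficulty is to pass to rings with nilpotents or torsion. In \cite{D} this step rests on Hazewinkel's theorem that the ideals $J_n$ defining $W_J^{\le n}$ are prime \cite[Appendix]{H}. From it one deduces, using flatness and separability, that $W_J^{\le n} \times W_J^{\le m}$ is reduced. Reduced rings are then treated by applying Kronecker's rationality criterion in their residue fields.

We keep the count of zeroes and poles and replace the rest by an argument about the number
\[
e(X_{k_1} \cdots X_{k_d}) = k_1^2 + \ldots + k_d^2
\]
attached to a monomial. In a Hankel minor, the diagonal term has the largest value of $e$. Among monomials with given $d$ and given $k_1 + \ldots + k_d$, the one with nearly equal indices has the smallest. These two remarks show that a polynomial identity with integer coefficients holds on $W_J^{\le n} \times W_J^{\le m}$ as soon as it holds for complex rational functions of the appropriate degrees (Proposition \ref{test}). The theorem is an immediate consequence. Apart from the definition of $W$, no result is quoted in the proof. In particular, Hazewinkel's primality theorem is not used. It comes out as a by-product, together with the primality of the ideal of $W_J^{\le n} \times W_J^{\le m}$, which was left open in \cite{D} (Corollary \ref{prime}).

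One index in Deninger's statement has to be corrected. He asserts that both addition and multiplication map $W_J^{\le n} \times W_J^{\le m}$ to $W_J^{\le n+m}$. For multiplication this is false (Example \ref{counter}), and the right index is
\begin{equation} \label{eq:rho}
\rho(n,m) = n + m + 2(n-1)(m-1) \; .
\end{equation}
The error lies in the count over fields and does not affect his conclusion that $W_J$ is an ind-ring scheme. We prove all the other bounds as he states them, and we show that none of the bounds can be improved (Proposition \ref{sharp}).

The combinatorial Lemma \ref{basis} belongs to a well known circle of ideas, and we make no claim of novelty for its statement. Over a field it expresses that the Hankel minors are a Gr\"obner basis for the secant ideals of the rational normal curve, see Conca \cite{C}. The idea of obtaining standard monomials of a secant ideal as products of standard monomials of the original ideal is due to Simis and Ulrich \cite{SU}. Sturmfels and Sullivant \cite{SS} used it to give short proofs of such Gr\"obner basis theorems, and Hankel matrices are treated from this point of view in \cite[\S\,6]{Su} and \cite[\S\,3]{N}. The greedy choice of indices in our proof also occurs in \cite{N}, and convex weights like $e$ are a familiar tool for the rational normal curve. Our contribution is a direct argument over $\Z$, needing neither Gr\"obner bases nor joins of ideals, and its application to $W_J$.

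\section{Background on Witt vectors of bounded Hankel rank} \label{sec:1}

All rings are commutative and unital. We write $\oplus, \ominus, \odot$ for the ring operations of $W(A) = 1 + TA[[T]]$, see e.g.\ \cite{H2}, normalized as in \cite{D}. Thus $f \oplus g = fg$ and $\ominus f = 1/f$, the zero element is the series $1$ and the unit element is $1 - T$. The Frobenius maps $F_N$ are ring endomorphisms and the Verschiebung maps $V_N$ are additive, for all $N \ge 1$. With $[x] = 1 - xT$ we have
\begin{equation} \label{eq:rules}
[x] \odot [y] = [xy] \; , \quad F_N [x] = [x^N] \; , \quad (V_N f)(T) = f(T^N) \; .
\end{equation}
Each coefficient of $f \oplus g$, $\ominus f$, $f \odot g$, $F_N f$ and $V_N f$ is given by a polynomial over $\Z$ in the coefficients of $f$ and $g$ which does not depend on $A$.

The Hankel matrix of $f = \sum_{k \ge 0} a_k T^k \in W(A)$ is $H(f) = (a_{i+j})_{i,j \ge 0}$. Note that $a_0 = 1$. For $n \ge 1$ let $W_J^{\le n}(A)$ be the set of those $f$ for which all minors of size $n+1$ of $H(f)$ are zero. These sets increase with $n$ by Laplace expansion, and $W_J(A)$ is their union. Let $J_n$ be the ideal of $\Z[X] = \Z[X_1, X_2, \ldots]$ generated by the minors of size $n+1$ of $H(1 + X_1 T + X_2 T^2 + \ldots)$. Then $W_J^{\le n} = \spec \Z[X]/J_n$ is a closed subscheme of $W = \spec \Z[X]$, and the functor $W_J = \colim_n W_J^{\le n}$ is an ind-scheme. Taking a second set of variables $Y_1, Y_2, \ldots$ we have
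\[
W_J^{\le n} \times W_J^{\le m} = \spec \Z[X,Y] / J_{n,m} \; ,
\]
where $J_{n,m}$ is generated by $J_n$ in the variables $X$ and $J_m$ in the variables $Y$. For $\Phi \in \Z[X,Y]$ and $f, g \in W(A)$ we denote by $\Phi(f,g) \in A$ the value of $\Phi$ on the coefficients of $f$ and $g$.

\begin{defn} \label{type}
A series $f \in W(\C)$ has type $(p,q)$ if $f = P/Q$ with $P, Q \in \C[T]$ such that $P(0) = Q(0) = 1$, $\deg P \le p$ and $\deg Q \le q$. The set of series of type $(n-1,n)$ is denoted by $\Rh_n$.
\end{defn}

Part a) of the next lemma is the easy half of Kronecker's criterion.

\begin{lemma} \label{count}
a) A series of type $(p,q)$ lies in $W_J^{\le r}(\C)$ for $r = \max(p+1, q)$.\\
b) For $f \in \Rh_n$ and $g \in \Rh_m$ the following table gives a type $(p,q)$ of $h$ and the corresponding number $r$.
\[
\begin{array}{c|c|c|c}
h & p & q & r \\ \hline
f \oplus g & n+m-2 & n+m & n+m \\
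f \odot g & (n-1)(m-1) + nm & (n-1)m + n(m-1) & \rho(n,m) \\
\ominus f & n & n-1 & n+1 \\
F_N f & n-1 & n & n \\
V_N f & N(n-1) & Nn & Nn
\end{array}
\]
\end{lemma}

\begin{proof}
a) Write $f = \sum a_k T^k = P/Q$ with $Q = 1 + t_1 T + \ldots + t_r T^r$. Since $Qf = P$ has degree less than $r$, we have $a_k + t_1 a_{k-1} + \ldots + t_r a_{k-r} = 0$ for $k \ge r$. Hence the first $r$ columns of $H(f)$ span all its columns.\\
b) Factoring $P$ and $Q$, we see that the series of type $(p,q)$ are exactly the elements
\[
\big( [x_1] \oplus \ldots \oplus [x_p] \big) \ominus \big( [y_1] \oplus \ldots \oplus [y_q] \big) \quad \text{with} \; x_i, y_j \in \C \; ,
\]
where the value zero is allowed. The table now follows from \eqref{eq:rules} and the distributive law.
\end{proof}

\section{Identities on $W_J^{\le n} \times W_J^{\le m}$ can be tested over $\C$} \label{sec:2}

We adjoin a variable $X_0$ and let $\tJ_n \subset \Z[X_0, X_1, \ldots]$ be the ideal generated by the minors of size $n+1$ of $(X_{i+j})_{i,j \ge 0}$. A monomial $M = X_{k_1} \cdots X_{k_d}$ has \textit{degree} $d$, \textit{weight} $\sum k_i$ and \textit{energy} $e(M) = \sum k_i^2$. All three are additive under multiplication. A \textit{block} is a monomial $X_k^s X_{k+1}^t$ with $k, s, t \ge 0$. In particular $1$ is a block. A monomial is \textit{$n$-standard} if it is a product of $n$ blocks. We will use the following observation.
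\begin{equation} \label{eq:block}
\begin{minipage}{0.82\textwidth}
\textit{A block has strictly smaller energy than any other monomial of the same degree and weight.}
\end{minipage}
\end{equation}
Indeed, a monomial which is not a block has a factor $X_k X_l$ with $l \ge k+2$. Replacing it by $X_{k+1} X_{l-1}$ preserves degree and weight and lowers the energy by $2(l-k-1) > 0$. So the minimum is attained only by blocks. Moreover there is only one block of degree $d > 0$ and weight $w$, namely $X_k^{d-t} X_{k+1}^t$ where $w = kd + t$ and $0 \le t < d$.

By an \textit{$n$-term sequence} we mean a sequence $a = (a_k)_{k \ge 0}$ of the form
\begin{equation} \label{eq:seq}
a_k = c_1 z_1^k + \ldots + c_n z_n^k \quad \text{with} \; c_i, z_i \in \C \; .
\end{equation}
Its Hankel matrix is a sum of $n$ matrices of rank at most one. Hence $\tJ_n$ vanishes on $a$.

\begin{lemma} \label{basis}
a) The $n$-standard monomials generate $\Z[X_0, X_1, \ldots] / \tJ_n$ as an abelian group.\\
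b) They are $\C$-linearly independent as functions on the set of $n$-term sequences.
\end{lemma}

\begin{proof}
a) We show by induction on $e(M)$ that every monomial $M$ lies in their span modulo $\tJ_n$. Among the indices occurring in $M$, let $k_0$ be the smallest, let $k_1$ be the smallest which is $\ge k_0 + 2$, let $k_2$ be the smallest which is $\ge k_1 + 2$, and so on for as long as possible. Every index occurring in $M$ is then of the form $k_j$ or $k_j + 1$. If at most $n$ indices have been chosen, $M$ is therefore $n$-standard. Otherwise $M = X_{k_0} \cdots X_{k_n} L$ for a monomial $L$. The numbers $l_j = k_j - j$ satisfy $0 \le l_0 < \ldots < l_n$, so that
\[
D = \det (X_{i + l_j})_{0 \le i,j \le n} = \sum_{\sigma} \mathrm{sgn}(\sigma) \prod_{j=0}^n X_{\sigma(j) + l_j}
\]
lies in $\tJ_n$. The term of the permutation $\sigma$ has energy $\sum j^2 + \sum l_j^2 + 2 \sum \sigma(j) l_j$. By the rearrangement inequality this is strictly largest for the identity, whose term is $X_{k_0} \cdots X_{k_n}$. Thus $M - DL$ is a $\Z$-linear combination of monomials of smaller energy than $M$, and the induction hypothesis applies.\\
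b) Let $u \neq 0$ be a linear combination of $n$-standard monomials, and let $M$ have maximal energy among the monomials occurring in $u$. Write $M = B_1 \cdots B_n$ with blocks $B_i$ of degree $d_i$ and weight $w_i$. For any monomial $M'$, substitute \eqref{eq:seq} and expand $M'(a)$ as a polynomial in the $c_i$ and $z_i$. The coefficient of
\[
\mu = c_1^{d_1} z_1^{w_1} \cdots c_n^{d_n} z_n^{w_n}
\]
is the number of ways to distribute the factors of $M'$ among $n$ monomials $M'_1, \ldots, M'_n$ such that $M'_i$ has degree $d_i$ and weight $w_i$. This number is positive for $M' = M$. If it is positive for some $M' \neq M$, then \eqref{eq:block} gives
\[
e(M') = \sum e(M'_i) > \sum e(B_i) = e(M) \; ,
\]
so that $M'$ does not occur in $u$. Hence $\mu$ has a non-zero coefficient in $u(a)$, and $u$ does not vanish on all $n$-term sequences.
\end{proof}

\begin{prop} \label{test}
If $\Phi \in \Z[X,Y]$ vanishes on $\Rh_n \times \Rh_m$, then $\Phi \in J_{n,m}$. Consequently $\Phi$ vanishes on $W_J^{\le n}(A) \times W_J^{\le m}(A)$ for every ring $A$.
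\end{prop}

\begin{proof}
Multiplying the terms of $\Phi$ by suitable powers of new variables $X_0$ and $Y_0$, we obtain a polynomial $\tPhi$ which is homogeneous in the $X_k$ and also in the $Y_k$. Let $a$ be an $n$-term sequence and $b$ an $m$-term sequence. If $a_0 \neq 0$, then
\[
\frac{1}{a_0} \sum_{k \ge 0} a_k T^k = \frac{1}{a_0} \sum_{i=1}^n \frac{c_i}{1 - z_i T}
\]
lies in $\Rh_n$, and similarly for $b$. By homogeneity we get $\tPhi(a,b) = 0$ whenever $a_0 b_0 \neq 0$. By continuity in the parameters of \eqref{eq:seq}, this holds for all $a$ and $b$.

By Lemma \ref{basis} a) there are integers $\lambda_{M,L}$, almost all zero, with
\[
\tPhi \equiv \sum_{M,L} \lambda_{M,L} \, M(X) L(Y)
\]
modulo the ideal generated by $\tJ_n$ in $X$ and $\tJ_m$ in $Y$. Here $M$ runs over the $n$-standard and $L$ over the $m$-standard monomials. This ideal vanishes on $(a,b)$, so $\sum \lambda_{M,L} M(a) L(b) = 0$ for all $a$ and $b$. Applying Lemma \ref{basis} b) first in $a$ and then in $b$, we find that all $\lambda_{M,L}$ are zero. Setting $X_0 = Y_0 = 1$ gives $\Phi \in J_{n,m}$.
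\end{proof}

\section{$W_J$ is stable under the Witt vector operations} \label{sec:3}

We can now prove the theorem of \cite[\S\,2]{D}, with the index \eqref{eq:rho} for multiplication.

\begin{theorem} \label{main}
For every ring $A$, the set $W_J(A)$ is a subring of $W(A)$ which is stable under all $F_N$ and $V_N$. Thus $W_J$ is an ind-ring subscheme of $W$, with ring endomorphisms $F_N$ and additive endomorphisms $V_N$ induced by those of $W$. For all $n, m, N \ge 1$ the operations of $W$ restrict to morphisms of affine schemes
\[
\xymatrix@R=10pt{
W_J^{\le n} \times W_J^{\le m} \ar[r]^-{\oplus} & W_J^{\le n+m} \; , &
W_J^{\le n} \times W_J^{\le m} \ar[r]^-{\odot} & W_J^{\le \rho(n,m)}
}
\]
and
\[
\xymatrix@R=10pt@C=20pt{
W_J^{\le n} \ar[r]^-{\ominus} & W_J^{\le n+1} \; , &
W_J^{\le n} \ar[r]^-{F_N} & W_J^{\le n} \; , &
W_J^{\le n} \ar[r]^-{V_N} & W_J^{\le Nn} \; .
}
\]
\end{theorem}

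\begin{proof}
Fix a row of the table in Lemma \ref{count}, with its expression $h$ and its number $r$. For the last three rows, where $g$ plays no role, take $m = 1$ and $g = 1$. Any given minor of size $r+1$ of $H(h)$ equals $\Phi(f,g)$ for a polynomial $\Phi \in \Z[X,Y]$ which does not depend on the ring. By Lemma \ref{count}, $\Phi$ vanishes on $\Rh_n \times \Rh_m$. By Proposition \ref{test} it vanishes on $W_J^{\le n}(A) \times W_J^{\le m}(A)$ for every $A$. Hence $h \in W_J^{\le r}(A)$ for all $f \in W_J^{\le n}(A)$ and $g \in W_J^{\le m}(A)$, and Yoneda's lemma gives the five morphisms.

The matrices $H(1)$ and $H(1-T)$ have at most one and two non-zero rows respectively. So the zero and the unit of $W(A)$ lie in $W_J(A)$. Taking the union over $n$ and $m$, we see that $W_J(A)$ is a subring stable under $F_N$ and $V_N$, functorially in $A$. The ring axioms and the properties of $F_N$ and $V_N$ are inherited from $W(A)$.
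\end{proof}

The rest of this section is not needed for the theorem. We first show that the index $n+m$ given for multiplication in \cite{D} cannot be kept.

\begin{example} \label{counter}
\em The element $f = (1-T)^{-2}$ is $-2$ in the ring $W(\Z)$. Its Hankel matrix $(i+j+1)_{i,j \ge 0}$ has rank two. The square $f \odot f$ is $4$, i.e.\ the polynomial $(1-T)^4$. The upper left $5 \times 5$-submatrix of its Hankel matrix has ones on the antidiagonal and zeroes below it, so its determinant is $1$. Hence $f \in W_J^{\le 2}(\Z)$ but $f \odot f \notin W_J^{\le 4}(\Z)$.
\end{example}

\begin{prop} \label{sharp}
For all $n, m, N \ge 1$, none of the five target indices in Theorem \ref{main} can be lowered.
\end{prop}

\begin{proof}
We recall the other half of Kronecker's criterion. Suppose that $h = \sum a_k T^k = P/Q$ with coprime $P, Q \in \C[T]$ lies in $W_J^{\le s}(\C)$. The first $s+1$ columns of $H(h)$ satisfy a non-trivial relation $\sum_{j=0}^s t_j a_{i+j} = 0$ for all $i \ge 0$. With $Q_1 = \sum t_j T^{s-j}$ this says that $P_1 = Q_1 h$ is a non-zero polynomial of degree less than $s$. From $P_1 Q = P Q_1$ we get $P \mid P_1$ and $Q \mid Q_1$. Hence $s \ge \max(1 + \deg P, \deg Q)$.

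Now take $f \in \Rh_n$ and $g \in \Rh_m$ such that the reciprocals of their zeroes and poles are $2n + 2m - 2$ distinct prime numbers. By unique factorization in $\Z$, no factor cancels in any of the five series $h$ of Lemma \ref{count}. So in each case the reduced numerator and denominator have exactly the degrees $p$ and $q$ in the table, and $s \ge r$ follows.
\end{proof}

Finally we recover Hazewinkel's result on the ideals $J_n$, together with its analogue for products.

\begin{cor} \label{prime}
The ideals $J_{n,m} \subset \Z[X,Y]$ and $J_n \subset \Z[X]$ are prime.
\end{cor}

\begin{proof}
Let $f$ and $g$ be the quotients of types $(n-1,n)$ and $(m-1,m)$ whose numerators and denominators have constant term $1$ and independent indeterminates as their other coefficients. Then $\Phi \mapsto \Phi(f,g)$ is a homomorphism from $\Z[X,Y]$ to a polynomial ring over $\Z$. Its kernel consists of the $\Phi$ vanishing on $\Rh_n \times \Rh_m$, and equals $J_{n,m}$ by Lemma \ref{count} a) and Proposition \ref{test}. Hence $J_{n,m}$ is prime. Setting $Y_k = 0$ for $k \ge 1$ shows that $J_n = J_{n,m} \cap \Z[X]$, which is therefore prime as well.
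\end{proof}

\begin{thebibliography}{Den25}

\bibitem[Alm74]{A}
Gert Almkvist.
\newblock The {G}rothendieck ring of the category of endomorphisms.
\newblock {\em J. Algebra}, 28:375--388, 1974.

\bibitem[Con98]{C}
Aldo Conca.
\newblock Straightening law and powers of determinantal ideals of {H}ankel matrices.
\newblock {\em Adv. Math.}, 138(2):263--292, 1998.

\bibitem[Den25]{D}
Christopher Deninger.
\newblock Rational {W}itt vectors and associated sheaves, 2025.
\newblock arXiv:2508.05329, version of August 2025.

\bibitem[Haz83]{H}
Michiel Hazewinkel.
\newblock Operations in the {$K$}-theory of endomorphisms.
\newblock {\em J. Algebra}, 84(2):285--304, 1983.

\bibitem[Haz09]{H2}
Michiel Hazewinkel.
\newblock Witt vectors. {P}art 1.
\newblock In {\em Handbook of algebra}, volume~6, pages 319--472. Elsevier, Amsterdam, 2009.

\bibitem[Nam10]{N}
Le~Dinh Nam.
\newblock The determinantal ideals of extended {H}ankel matrices, 2010.
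\newblock arXiv:1008.3843.

\bibitem[SS06]{SS}
Bernd Sturmfels and Seth Sullivant.
\newblock Combinatorial secant varieties.
\newblock {\em Pure Appl. Math. Q.}, 2(3):867--891, 2006.

\bibitem[SU00]{SU}
Aron Simis and Bernd Ulrich.
\newblock On the ideal of an embedded join.
\newblock {\em J. Algebra}, 226(1):1--14, 2000.

\bibitem[Sul08]{Su}
Seth Sullivant.
\newblock Combinatorial symbolic powers.
\newblock {\em J. Algebra}, 319(1):115--142, 2008.

\end{thebibliography}
\end{document}
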